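\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\begin{document}

\title[]{Converse Theorems for Period-Different $m$-Sequences With At Most A Four-Valued Cross Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$m$-sequence, cross correlation, Gauss sum, binary weight}


\begin{abstract}
In this paper, we study the converse of the results of Helleseth, Kholosha and Ness and of Hu, Zeng, Li and Jiang on the cross correlation between an $m$-sequence of period $2^{2n}-1$ and the $d$-decimation of an $m$-sequence of period $2^n-1$. They obtained three or four values when $d(2^l+1)\equiv 2^i \pmod{2^n-1}$, and conjectured that, apart from small cases, no other $d$ does so. We prove that every decimation with at most four values satisfies a sparse congruence of a similar type. Hence there are at most $2^{n/p+O(n^{9/10})}$ such decimations, where $p$ is the least prime factor of $n$. Only polynomially many of them take the value $-1-2^n$, which all the known infinite four-valued families take. We also prove, for every $n$, that the known decimations are the only ones with a three-valued cross correlation taking the value $-1$. The two conjectures are not settled in full.
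\end{abstract}
\maketitle

\section{Introduction}

Pairs of $m$-sequences whose cross correlation takes few values are the source of many sequence families used in communications. Many such pairs are known \cite{HL}, but it is much harder to show that a list of them is complete.

Ness and Helleseth \cite{NH} introduced the cross correlation $C_d$ between an $m$-sequence of period $2^m-1$, $m=2n$, and the $d$-decimation of an $m$-sequence of period $2^n-1$, where $\gcd(d,2^n-1)=1$. They found a three-valued family and searched all $d$ for $m\le 26$. Helleseth, Kholosha and Ness \cite{HKN} showed that $C_d$ is three-valued if
\begin{equation}\label{gold}
d(2^l+1)\equiv 2^i \pmod{2^n-1}
\end{equation}
with $n$ odd and $\gcd(l,n)=1$. They conjectured that there are no other three-valued cases.

Four-valued families were found in \cite{NH2,HKJ}. Hu, Zeng, Li and Jiang \cite{HZLJ} then determined the distribution of $C_d$ for all $d$ satisfying (\ref{gold}). They conjectured that for $m\ge 12$ every $d$ with at most four values satisfies (\ref{gold}). Later work, such as \cite{Luo,YWXLZ}, gives further few-valued pairs for other periods. We know of no published converse beyond the computer search.

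In this paper, we prove converse results for both conjectures.
\begin{itemize}
\item If $C_d$ has at most four values, then $dB\equiv A\pmod{2^n-1}$ with sparse $A$ and $B$. This leaves at most $2^{n/p+O(n^{9/10})}$ decimations, where $p$ is the least prime factor of $n$. If $-1-2^n$ is one of the values, then $A\in\{1,3\}$ and $B$ has a bounded number of signed binary digits (Theorem \ref{thm1}).
\item If $C_d$ has three values and one of them is $-1$, then $d$ is one of the decimations of \cite{HKN}. This holds for every $n$ and uses no computer search (Theorem \ref{thm2}).
\end{itemize}
The first result falls short of the four-valued conjecture, and the second carries a hypothesis that we could not remove. For equal periods, Katz \cite{Katz} proved that this hypothesis always holds.

Our proofs compare the $2$-adic size of the correlation values with the binary weights of the multiples of $d^{-1}$. This use of Stickelberger's theorem is standard \cite{CCD,HX,AKL}. Proposition \ref{pro1} uses an annihilator polynomial, in the spirit of Ward's bound \cite{Ward}. The congruences in Proposition \ref{pro7} are analogues of those used for equal periods by Feng \cite{Feng} and by Katz and Langevin \cite{KL}. The main new step is to show that a counterexample in the three-valued case gives a codeword of very small weight in a cyclic code. The BCH bound then turns this into a statement about carries, which we refute.

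Section 2 contains preliminaries on cross correlation and Gauss sums. Section 3 restricts and counts the decimations with at most four values. Section 4 studies binary weights, and Section 5 uses them to treat the three-valued case.

\section{Preliminaries on Cross Correlation and Gauss Sums}

Let $n\ge2$, $m=2n$, $q=2^n$ and $N=q-1$. Let $\alpha$ be a primitive element of $\F_{q^2}$, let $\beta=\alpha^{q+1}$, and let $\gcd(d,N)=1$. The cross correlation at shift $\tau$ is
$$C_d(\tau)=\sum_{t=0}^{q^2-2}(-1)^{\tr^m_1(\alpha^t)+\tr^n_1(\beta^{d(t+\tau)})}.$$
Put $P(x)=x^{d(q+1)}$ and, for $a\in\F_q$,
$$S(a)=\frac1q\sum_{x\in\F_{q^2}}(-1)^{\tr^m_1(x)+\tr^n_1(aP(x))}.$$
Then $S(0)=0$ and $C_d(\tau)=-1+qS(\beta^{d\tau})$. The values of $S$ always mean its values on $\F_q^*$, and sums over $a$ run over $\F_q^*$.

We use the following notation.
\begin{itemize}
\item $v_2$ is the $2$-adic valuation, $\{x\}$ is the fractional part of $x$, and $\|x\|$ is the distance from $x$ to the nearest integer.
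\item $\wt(j)$ is the number of binary ones in the least nonnegative residue of $j$ modulo $N$.
\item $e$ is the inverse of $d$ modulo $N$, and $w=\wt(e)$.
\item $\phi(j)=\wt(ej)-2\wt(j)$, $\ r=\max_j\phi(j)$, and $R=2^r$.
\end{itemize}
The function $\wt$ is subadditive and invariant under doubling. We have $\wt(-j)=n-\wt(j)$ for $j\not\equiv0$, and
\begin{equation}\label{wt}
\wt(j)=\sum_{i=0}^{n-1}\{2^ij/N\}=\#\bigl\{0\le i<n:\{2^ij/N\}\ge\tfrac12\bigr\}.
\end{equation}
Since $\phi(0)=0$, $\phi(1)=w-2$ and $\wt(ej)\le w\wt(j)$, we have $r=0$ if $w\le2$, and $w-2\le r\le n-3$ if $w\ge3$. Congruence (\ref{gold}) holds for some $l$ and $i$ exactly when $w\le2$.

\begin{lemma}[\cite{HKN,HZLJ}]\label{lem1}
If $w=1$, then $S$ takes two values. Let $w=2$, so that (\ref{gold}) holds with $0<l<n$, and put $k=\gcd(l,n)$. Then $n/k$ is odd. The values of $S$ are $0,1,-2$ if $k=1$, and $0,1,-1,-2^k$ if $k>1$.
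\end{lemma}

The next lemma extends the power sums of \cite{NH}. For $t\in\F_q^*$, put
$$T(t)=\sum_aS(a)^2S(at).$$

\begin{lemma}\label{lem2}
(1) $\sum_aS(a)=1$, $\ \sum_aS(a)^2=q-1$, and $\sum_aS(a)S(at)=-1$ for $t\ne0,1$.

(2) $q^{h-3}\sum_aS(a)^h$ is an integer for every $h\ge3$.

(3) Each $T(t)$ is an odd integer, and $|T(1)|\le q-1$.

(4) $\sum_tT(t)=q-1$ and $\sum_tT(t)^2=q\sum_aS(a)^4-(q-1)^2$.
\end{lemma}

\begin{proof}
Fix $t_1,\dots,t_h\in\F_q^*$ and let $Z=\{x\in\F_{q^2}^h:\sum t_iP(x_i)=0\}$. The map $P$ takes each nonzero value $q+1$ times, so $|Z|=q^{2h-1}+(-1)^h(q-1)q^{h-1}$. The set $Z$ is a union of $\F_{q^2}$-lines through the origin. Let $A$ of these lines lie in the hyperplane $\sum x_i=0$. Summing line by line gives
$$q^h\sum_a\prod_{i}S(at_i)=q\sum_{x\in Z}(-1)^{\tr_1^m(x_1+\dots+x_h)}=q\Bigl(q^2A-\frac{|Z|-q^2}{q^2-1}\Bigr).$$
The cases $h=1,2$ give (1), and (1) gives (4). For $h\ge3$ we have $q^2\mid|Z|$, which gives (2).

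For $(t_1,t_2,t_3)=(1,1,t)$ we obtain $T(t)=V(t)+1-q$, where $V(t)$ is the number of $x\in\F_{q^2}$ with $P(x)+P(x+1)=t$. This number is even, by the symmetry $x\mapsto x+1$. For a solution $x$, the norm $x^{q+1}$ determines $(x+1)^{q+1}$, and hence the trace $x+x^q$. So each norm belongs to at most two solutions. When $t=1$, the norms $0$ and $1$ belong to exactly one solution each. Thus $2\le V(1)\le2q-2$, and (3) follows.
\end{proof}

Let $\omega$ be the Teichm\"uller character of $\F_q^*$, with values in the unramified extension of $\mathbf Q_2$ of degree $n$.

\begin{lemma}\label{lem3}
For every $j$ we have $v_2\bigl(\sum_aS(a)\omega(a)^{ej}\bigr)=-\phi(j)$. Consequently, $\min_av_2(S(a))=-r$.
\end{lemma}

\begin{proof}
For $j\equiv0$ the sum is $1$. Otherwise, summing over $a$ first and applying the Davenport--Hasse theorem shows that it equals
$$-q^{-1}\mathcal G(\omega^{ej})\,\mathcal G(\omega^{-j})^2,$$
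where $\mathcal G$ is the Gauss sum over $\F_q$. Stickelberger's theorem states that $v_2(\mathcal G(\omega^{-j}))=\wt(j)$; see \cite[Chapter 11]{BEW} for both theorems. So the valuation is $-n+\wt(-ej)+2\wt(j)=-\phi(j)$. The last claim follows by Fourier inversion, since $N$ is odd.
\end{proof}

Thus $RS$ is integer-valued and takes an odd value. We write
$$X=\{a\in\F_q^*: RS(a)\text{ is odd}\}.$$
In particular, (\ref{gold}) is solvable exactly when $2^n$ divides $C_d(\tau)+1$ for all $\tau$.

We also need a one-sided approximation of the fractional part.

\begin{lemma}[\cite{Vaaler}]\label{lem4}
For each $M\ge1$ there is a real trigonometric polynomial $\Phi(x)=\sum_{|h|\le M}c_h\exp(2\pi\mathrm{i}hx)$ such that $\Phi(x)\le\{x\}-\frac12$ for all $x$, $\ c_0=-\frac1{2M+2}$, and $|c_h|\le1/|h|$ for $h\ne0$.
\end{lemma}

\section{Decimations With At Most Four Values and Their Enumeration}

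In this section, we first show that few values force a small $r$. We then describe the decimations for which $r$ is small.

\begin{proposition}\label{pro1}
Let $k\ge3$. If $S$ takes at most $k$ values different from $-1$, then $r<(1-2/k)n$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Put $f=RS$ and $M_h=(-R)^h+\sum_af(a)^h$. By Lemma \ref{lem2}, $M_0=q$, $M_1=0$, $M_2=qR^2$, and $v_2(M_h)\ge hr-(h-3)n$ for $h\ge3$. Since $r<n$, it follows that
$$v_2(M_h)\ge\min\bigl(n,\;kr-(k-3)n\bigr)\qquad(0\le h\le k).$$

Let $H_0$ be the monic polynomial whose simple roots are $-R$ and the other even values of $f$. Let $H_1$ be the monic polynomial whose simple roots are the odd values of $f$. Then $\deg H_0+\deg H_1\le k+1$. The two polynomials are coprime modulo $2$, so $H_0$ has an inverse of degree less than $\deg H_1$ in $\Z_2[x]/(H_1)$. Multiplying $H_0$ by this inverse gives a polynomial in $\Z_2[x]$ of degree at most $k$. It equals $1$ at the odd values of $f$, and $0$ at the even values and at $-R$.

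Therefore $|X|$ is a $\Z_2$-linear combination of $M_0,\dots,M_k$. As $0<|X|<q$, we must have $kr-(k-3)n<n$.
\end{proof}

Let $\lambda(x)$ be the least number of terms $\pm2^i$ whose sum is congruent to $x$ modulo $N$. This function is subadditive, and $\lambda(2x)=\lambda(-x)=\lambda(x)$. Put
$$z(x)=\frac1n\sum_{i=0}^{n-1}\exp(2\pi\mathrm{i}\,2^ix/N).$$

\begin{lemma}\label{lem5}
If $|z(x)|^k\ge\delta>0$, then $\lambda(x)\le(4n/k)\log(1/\delta)$.
\end{lemma}

\begin{proof}
Let $\zeta_i=\exp(2\pi\mathrm{i}\,2^ix/N)$. Since $\zeta_{i+1}=\zeta_i^2$,
$$\sum_i|\zeta_i-1|^2=\sum_i|\zeta_{i+1}-\zeta_i|^2\le4\sum_i|\zeta_i-z(x)|^2\le8n(1-|z(x)|).$$
Each change of digit in the cyclic binary expansion of $x$ gives an $i$ with $\{2^ix/N\}\in[\frac14,\frac34]$, and then $|\zeta_i-1|^2\ge2$. A run of ones is a difference of two powers of $2$, so $\lambda(x)$ is at most the number of changes. Hence $\lambda(x)\le4n(1-|z(x)|)$. Finally, $1-|z(x)|\le-\log|z(x)|$.
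\end{proof}

In the next two proofs, $J$ is the sum of $k$ independent uniformly random elements of $\{1,2,\dots,2^{n-1}\}$. With $\Phi$ as in Lemma \ref{lem4}, we put
$$F(x)=\sum_{i=0}^{n-1}\Phi(2^ix/N),\qquad Y=F(eJ).$$
By (\ref{wt}), $F(x)\le\wt(x)-n/2$. Since $\wt(J)\le k$, we have
\begin{equation}\label{Y}
Y\le r+2k-n/2.
\end{equation}
Moreover, $\E\exp(2\pi\mathrm{i}\,xJ/N)=z(x)^k$ for every integer $x$.

\begin{proposition}\label{pro2}
If $r<n/3$, then $\lambda(e)\le2500$ or $\lambda(3e)\le2500$.
\end{proposition}

\begin{proof}
We may assume $n\ge60$. Take $M=4$ and $k=\lfloor n/60\rfloor\ge n/120$, and let $\delta=\max_{1\le h\le4}|z(he)|^k$. Then
$$\E Y=n\sum_hc_hz(he)^k\ge-\frac n{10}-5n\delta,$$
while (\ref{Y}) gives $Y\le-n/6+n/30$. So $\delta\ge1/150$. By Lemma \ref{lem5}, $\lambda(he)\le480\log150<2500$ for some $h\in\{1,2,3,4\}$.
\end{proof}

We call an integer $A$ \emph{short} if $A\not\equiv0\pmod N$ and
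$$A\equiv u_12^{t_1}+u_22^{t_2}\pmod N\quad\text{for some integers } u_1,u_2,t_1,t_2 \text{ with } |u_1|,|u_2|\le2^{3n^{4/5}}.$$

\begin{proposition}\label{pro3}
If $n$ is sufficiently large and $r<n/2$, then there is a short $A$ with $\lambda(Ae)\le200\sqrt n\log n$.
\end{proposition}

\begin{proof}
Suppose that there is none. Take $M=n^3$ and $k=\lfloor\sqrt n/5\rfloor$. We show that the first three moments of $Y$ are close to those of a centered binomial variable, and that this contradicts (\ref{Y}).

First let $x$ be uniformly distributed modulo $N$. The first three moments of $\wt(x)-n/2$ are $o(1)$, $n/4+o(1)$ and $o(1)$. The difference $\wt(x)-n/2-F(x)$ is nonnegative and has mean at most $n/(2M+2)$. Also $\sum|c_h|=O(\log n)$, so $F(x)=O(n\log n)$. Hence the first three moments of $F(x)$ differ from those above by $O(\log^2n)$.

For $\nu=1,2,3$, we have
\begin{equation}\label{mom}
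\E Y^\nu=\sum c_{h_1}\cdots c_{h_\nu}\,z(Ae)^k,\qquad A=h_12^{i_1}+\dots+h_\nu2^{i_\nu},
\end{equation}
where the sum is over $|h_s|\le M$ and $0\le i_s<n$. The terms with $A\equiv0$ add up to $\E F(x)^\nu$. Call a term \emph{resonant} if $A\not\equiv0$ and $|z(Ae)|^k>n^{-4}$. The terms that are not resonant and have $A\not\equiv0$ contribute $O(n^{-1}\log^3n)$.

By Lemma \ref{lem5}, a resonant term has $\lambda(Ae)\le100\sqrt n\log n$, so its $A$ is not short. Thus resonant terms occur only when $\nu=3$ and $h_1h_2h_3\ne0$. Fix $h_1,h_2,h_3,i_1$, and cut the range of $(i_2,i_3)$ into $O(n^{2/5})$ squares of side at most $n^{4/5}$. We claim that each square contains at most one resonant term.

Suppose that $A$ and $A'$ come from two resonant terms in one square. Then $A-A'=u_12^{t_1}+u_22^{t_2}$, where $(t_1,t_2)$ lies in the square, $|u_1|,|u_2|\le n^32^{n^{4/5}}$, and $u_1,u_2$ are not both zero. If $A\not\equiv A'$, then $A-A'$ is short and $\lambda((A-A')e)\le200\sqrt n\log n$, contrary to our assumption. So $A\equiv A'$, and then $u_1u_2\ne0$. By symmetry, let $t_2-t_1\equiv\delta\pmod n$ with $0\le\delta\le n/2$. The integer $u_1+u_22^\delta$ is divisible by $N$ and smaller than $N$ in absolute value. So it vanishes, and $2^\delta\le|u_1|$. It follows that
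$$h_22^{i_2}+h_32^{i_3}\equiv u2^{t_1}\quad\text{with}\quad|u|\le2n^62^{2n^{4/5}}.$$
Then $A$ itself is short, which is again a contradiction. This proves the claim.

The resonant terms of (\ref{mom}) therefore contribute $O(n^{7/5}\log^3n)$ when $\nu=3$. Altogether,
$$\E Y=O(\log^2n),\qquad\E Y^2=n/4+O(\log^2n),\qquad\E Y^3=o(n^{3/2}).$$
By (\ref{Y}) we have $Y\le2k$. Hence
$$0\le\E\bigl[(2k-Y)(Y+\sqrt n/2)^2\bigr]=kn-\tfrac14n^{3/2}+o(n^{3/2}).$$
This is false for large $n$, because $k\le\sqrt n/5$.
\end{proof}

\begin{theorem}\label{thm1}
Let $p$ be the least prime factor of $n$.

(1) If $n$ is sufficiently large and $C_d$ takes at most four values, then
$$dB\equiv A\pmod{2^n-1},$$
where $A$ is short and $B$ is a sum of at most $200\sqrt n\log n$ terms $\pm2^i$. The number of such $d$ modulo $2^n-1$ is at most $2^{n/p+O(n^{9/10})}$, with an absolute implied constant.

(2) Let $n\ge2$. If $C_d$ takes at most three values other than $-1-2^n$, then the congruence holds with $A\in\{1,3\}$ and with $B$ a sum of at most $2500$ terms $\pm2^i$. The number of such $d$ is $n^{O(1)}$.
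\end{theorem}

\begin{proof}
Proposition \ref{pro1} gives $r<n/2$ in case (1) and $r<n/3$ in case (2). Propositions \ref{pro3} and \ref{pro2} then give the congruences, with $B\equiv Ae$. Each pair $(A,B)$ belongs to at most $\Delta=\gcd(A,N)$ residues $e$. This proves (2).

In case (1) there are $2^{O(n^{4/5})}$ pairs $(A,B)$ modulo $N$, so it remains to bound $\Delta$. If $u_1u_2=0$, then $\Delta\le2^{3n^{4/5}}$. Otherwise we may take $u_1,u_2$ odd and $A=u_1+u_22^t$ with $0\le t<n$. By Dirichlet's approximation theorem, there are integers $h$ and $s$ with
$$1\le h\le n^{1/10},\qquad s\equiv ht\pmod n,\qquad|s|\le n^{9/10}.$$
Then $\Delta$ divides the numerator of $u_1^h-(-u_2)^h2^s$. If this number is nonzero, we get $\Delta\le2^{O(n^{9/10})}$. If it is zero, then $u_2=\pm u_1$ and $A=u_1(1\pm2^t)$. Since $A\not\equiv0$, we have $\gcd(1\pm2^t,N)\le2^{n/p}+1$, and so $\Delta\le|u_1|(2^{n/p}+1)$.
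\end{proof}

\begin{remark}
There are $2^{n-o(n)}$ decimations in all. For prime $n$, part (1) leaves only $2^{O(n^{9/10})}$ possible counterexamples to the conjecture of \cite{HZLJ}. By Lemma \ref{lem1}, the hypothesis of part (2) holds for every decimation that the conjecture allows. It also holds for every three-valued decimation.
\end{remark}

\section{Binary Weights of the Multiples of $e$}

In this section, we assume $w\ge3$ and prove three combinatorial facts needed in Section 5.

A \emph{gap} of $e$ is the distance between two consecutive ones in its cyclic binary expansion. There are $w$ gaps, and their sum is $n$. Put $y_i=\{2^ie/N\}$, with indices modulo $n$. Then $y_{i+1}=\{2y_i\}$ and $\sum_iy_i=w$. Exactly $w$ indices have $y_i>\frac12$. If $b$ and $b+G$ are consecutive such indices, then $G$ is a gap and
\begin{equation}\label{chain}
y_{b+h}=2^{h-G}y_{b+G},\qquad2^{h-G-1}<y_{b+h}<2^{h-G}\qquad(1\le h\le G).
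\end{equation}

\begin{proposition}\label{pro4}
(1) If $w\le5$, then $r\ge n/7$.

(2) At most two gaps of $e$ exceed $r+1$.
\end{proposition}

\begin{proof}
(1) Choose a maximal family of cyclic shifts $2^te$ with pairwise disjoint binary supports, and let $j$ be the sum of the corresponding $2^t$. A shift meets at most $w^2-w+1$ shifts, including itself. So $\wt(j)\ge n/(w^2-w+1)$. Since $ej\not\equiv0$, we have $\wt(ej)=w\wt(j)$. Therefore $r\ge(w-2)n/(w^2-w+1)$, which is at least $n/7$ for $w=3,4,5$.

(2) Let $\ell=r+1$. By (\ref{wt}),
$$\wt(e(2^\ell-1))=\sum_i\{y_i-y_{i-\ell}\}=\#\{i:y_i<y_{i-\ell}\}.$$
Take a gap $G\ge\ell+1$ as in (\ref{chain}). Since $y_b>\frac12$ and $y_{i+1}\le2y_i$, we have
$$y_{b+h}<2^{h-\ell-1}<y_{b+h-\ell}\qquad(1\le h\le\ell).$$
So each such gap supplies $\ell$ indices $i$, and different gaps supply different indices. Three such gaps would give $\phi(2^\ell-1)\ge3\ell-2\ell>r$.
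\end{proof}

\begin{proposition}\label{pro5}
If $r\ge4$ and every gap of $e$ is at most $2r+2$, then $n\le7r+6$.
\end{proposition}

\begin{proof}
We may assume $n\ge2r+2$. Put $M=2^{2r+1}$. Let $\Theta(x)=1$ if $\{x\}<\frac12$ and $\Theta(x)=-1$ otherwise, so that $2\wt(ej)=n-\sum_i\Theta(jy_i)$. Averaging the inequality $2\phi(j)\le2r$ over $0\le j<M$ gives
\begin{equation}\label{avg}
n\le6r+2+\sum_iD(y_i),\qquad\text{where }D(y)=\frac1M\sum_{j=0}^{M-1}\Theta(jy).
\end{equation}

The points $jy$ are the multiples of $y$ in $[0,My)$. A half-open interval of length $x$ contains at most $x/y+1$ multiples of $y$, and the counts for two such intervals of equal length differ by at most $1$. So each of the $\lfloor My\rfloor$ complete unit intervals contributes at most $1$ to $\sum_j\Theta(jy)$. The remaining interval has length $\theta=\{My\}$. If $\theta\le\frac12$, it contributes at most $\theta/y+1$. If $\theta>\frac12$, we split the part where $\Theta=1$ into pieces of lengths $\theta-\frac12$ and $1-\theta$, and see that it contributes at most $(1-\theta)/y+2$. Hence
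$$D(y)\le y+\frac2M+\frac{\|My\|}{My}.$$

From $\|x\|+\frac12\|2x\|\le\frac12$ we get $\sum_{h\ge0}2^{-h}\|2^hx\|\le\frac23$. By (\ref{chain}), the terms $\|My_i\|/(My_i)$ belonging to a gap $G$ therefore have sum at most $\frac23\cdot2^G/M$. The two largest gaps contribute at most $8/3$ together. By Proposition \ref{pro4}, the other $w-2\le r$ gaps contribute at most $\frac23r2^{-r}\le\frac16$.

The same proposition gives $n\le2(2r+2)+r(r+1)$, and so $2n/M\le\frac5{32}$. Thus
$$\sum_iD(y_i)\le w+\frac83+\frac16+\frac5{32}<r+5,$$
and (\ref{avg}) gives $n<7r+7$.
\end{proof}

The last proposition of this section concerns ordinary integers. We write $x[i]$ for the binary digit of $x$ at position $i$.

\begin{proposition}\label{pro6}
Let $B$ be a positive integer with two binary ones at distance less than $L$. Then there are integers $0\le j_1,j_2<2^L$ with disjoint binary supports such that the binary addition of $Bj_1$ and $Bj_2$ has at least $L-1$ carries.
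\end{proposition}

\begin{proof}
We may assume $B=1+2^GB'$ with $B'$ odd and $G\ge1$. If $G\ge L$, then for $j<2^L$ the expansion of $Bj$ consists of those of $B'j$ and $j$ side by side, and we may replace $B$ by $B'$. So assume $D=L-G\ge1$. For $h=1,2$, put
$$U_h=B'j_h,\qquad Q_h=U_h+\lfloor j_h/2^G\rfloor=\lfloor Bj_h/2^G\rfloor.$$
The lowest $G$ digits of $Bj_h$ are those of $j_h$, and they cause no carry. So it suffices to arrange that
\begin{equation}\label{goal}
Q_1[0]=Q_2[0]=1,\qquad(Q_1[i],Q_2[i])\ne(0,0)\quad(1\le i\le L-2).
\end{equation}

We go through the positions $t=0,1,\dots,L-1$ and give each to $j_1$, to $j_2$, or to neither. Giving $t$ to $j_h$ flips $U_h[t]$ and, if $t\ge G$, also $Q_h[t-G]$. Later choices do not change these digits. We keep two rules.
\begin{itemize}
\item[(a)] If $t\ge G$, then $(Q_1[t-G],Q_2[t-G])\ne(0,0)$, and $t$ is given to $j_2$ only if $U_2[t-G]=0$.
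\item[(b)] If $t=D-1\ge1$, then $(U_1[t],U_2[t])\ne(1,0)$. If $D\le t\le L-2$, then $((U_1+\varepsilon2^D)[t],U_2[t])\ne(0,0)$. Here $\varepsilon=U_1[D-1]$ if $D\ge2$, and $\varepsilon=0$ if $D=1$.
\end{itemize}
By the second part of (a), no carry occurs in the sum defining $Q_2$. Hence (a) allows exactly two of the three options. These are ``$j_1$'' and ``neither'' if $U_2[t-G]=1$, and otherwise ``$j_2$'' and one of the other two. Rule (b) forbids at most one option, and only an option with $U_2[t]=0$.

Give position $0$ to $j_1$. For $0<t<G$, choose ``$j_1$'' or ``neither'' so that (b) holds. Give position $G$ to $j_2$. Then $Q_1[0]=Q_2[0]=1$ and $U_2[G]=1$, so both rules hold at $t=G$. For $G<t\le L-2$, at least one option obeys both rules, and we choose it.

If $D=1$, all positions are now decided. If $D\ge2$, the position $L-1$ remains. When $U_1[D-1]=1$, rule (b) gives $U_2[D-1]=1$, and we give this position to $j_1$. When $U_1[D-1]=0$, we give it to $j_2$ if $U_2[D-1]=0$, and to neither otherwise.

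In every case $Q_2[D-1]=1$, and the sum defining $Q_1$ sends the carry $\varepsilon$ into position $D$. So for $i\ge D$ we have $Q_1[i]=(U_1+\varepsilon2^D)[i]$ and $Q_2[i]=U_2[i]$. Now (\ref{goal}) follows from (a) for $i<D$ and from (b) for $i\ge D$.
\end{proof}

\section{Characterization of the Three-Valued Cross Correlation}

\begin{proposition}\label{pro7}
Suppose that $w\ge3$ and that $S$ takes exactly three values, one of which is $0$. Then $n>7r$. If $r\ge4$, then
$$n\ge7r+7\qquad\text{and}\qquad|X|\le2^{n-2r-2}.$$
\end{proposition}

\begin{proof}
We have $1\le r\le n-3$. Let the values be $0,\gamma,c$, where $v_2(\gamma)=-r$. We first show that $\gamma$ and $c$ are large and nearly opposite.

Summing $S^3=(\gamma+c)S^2-\gamma cS$ gives
\begin{equation}\label{third}
T(1)=(\gamma+c)(q-1)-\gamma c,
\end{equation}
that is, $(1+\gamma)(1+c)=q(\gamma+c)+1-T(1)$. The right side is even by Lemma \ref{lem2}. So $c$ is an integer and $c\equiv-1\pmod{2R}$. In particular, $X=\{a:S(a)=\gamma\}$. Put $X'=\{a:S(a)=c\}$. Summing $S(S-c)$ and $S(S-\gamma)$ gives
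\begin{equation}\label{count}
|X|\,\gamma(\gamma-c)=q-1-c,\qquad|X'|\,c(c-\gamma)=q-1-\gamma.
\end{equation}
Both right sides are positive, since $\gamma^2,c^2\le q-1$. Hence $\gamma c<0$. Also
$$v_2(|X|)=2r+v_2(q-1-c)\ge3r+1.$$
As $|X|<q$, this formula excludes $c=-1$, and so $|c|\ge2R-1\ge3$. By (\ref{count}), it also gives $|\gamma c|<(q-1)/R^3$.

Now (\ref{third}) and $|T(1)|\le q-1$ show that $|\gamma+c|<1+R^{-3}$. Since $R(\gamma+c)$ is odd and $R$ is even, in fact $|\gamma+c|<1$. Therefore
\begin{equation}\label{size}
|\gamma|>|c|-1\ge2R-2,\qquad|\gamma|>\tfrac23|c|.
\end{equation}

Next we study $T(t)$ for $t\ne0,1$. Put $g=R\gamma$ and
$$W=g(g-Rc)=R^2|\gamma|(|\gamma|+|c|).$$
Then $W$ is an odd integer, and $W>4c^2$ by (\ref{size}). Also $\gcd(g,c)=1$, because $g|X|+Rc|X'|=R$. Lemma \ref{lem2}(1) gives
$$T(t)+c=\gamma(\gamma-c)\sum_{a\in X}S(at),\qquad T(t)+\gamma=c(c-\gamma)\sum_{a\in X'}S(at).$$
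The first identity shows that $T(t)+c=\kappa(t)W$ for an integer $\kappa(t)$, which is even because $T(t)$ and $c$ are odd. The second shows that $RT(t)+g\equiv0\pmod c$, and hence $Rg\kappa(t)\equiv-1\pmod c$.

So all the $\kappa(t)$ are congruent modulo $2|c|$ to a single $\kappa_0$ with $2\le\kappa_0\le2|c|-2$. From $(\kappa-\kappa_0)(\kappa-\kappa_0+2|c|)\ge0$ we obtain
\begin{equation}\label{kappa}
\kappa(t)^2+2(|c|-\kappa_0)\kappa(t)\ge\kappa_0(2|c|-\kappa_0)\ge4|c|-4.
\end{equation}
By Lemma \ref{lem2},
$$W\Bigl|\sum_{t\ne0,1}\kappa(t)\Bigr|=|q-1-T(1)+c(q-2)|\le2|c|(q-2).$$
Summing (\ref{kappa}) and using $W>4c^2$, we get
$$\sum_{t\ne0,1}\kappa(t)^2\ge(4|c|-5)(q-2).$$

For an upper bound, note that $c^2+2c\le3|\gamma c|<q-1$. Note also that
$$\sum_aS(a)^4=(\gamma+c)T(1)+|\gamma c|(q-1)\le(|\gamma c|+1)(q-1).$$
So Lemma \ref{lem2}(4) gives
$$W^2\sum_{t\ne0,1}\kappa(t)^2\le\sum_{t\ne0}(T(t)+c)^2\le q\sum_aS(a)^4\le q(q-1)(|\gamma c|+1).$$
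Comparing the two bounds and using (\ref{size}), we find
$$q\ge\frac{q-2}{q-1}\cdot\frac{4|c|-5}{|c|+\frac12}\cdot R^4(2R-2)(4R-3)^2.$$
The product of the two fractions exceeds $1$, so $q>R^7$.

If $r\ge4$, then $R\ge16$ and $|c|\ge31$. The product of the fractions then exceeds $3$, and $(2R-2)(4R-3)^2>27R^3$. Thus $q>81R^7$, which gives $n\ge7r+7$. Finally, (\ref{count}) gives
$$|X|\le\frac{q+\sqrt q}{(2R-2)(4R-3)}\le\frac q{4R^2}.\qedhere$$
\end{proof}

The next proposition turns the small size of $X$ into a statement about binary weights.

\begin{proposition}\label{pro8}
If $|X|\le2^{n-L}$ with $1\le L<n$ and $r\ge1$, then $\phi(K)\ge0$ for all $0\le K<2^L$.
\end{proposition}

\begin{proof}
Multiply the sum in Lemma \ref{lem3} by $R$ and reduce it modulo $2$. This shows that $\sum_{a\in X}a^{ej}\ne0$ in $\F_q$ if and only if $\phi(j)=r$. The elements $a^e$ with $a\in X$ are distinct and nonzero. By the Vandermonde determinant, as in the BCH bound, these power sums cannot vanish for $|X|$ consecutive integers $j$.

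Hence there is $j=2^{n-L}K+j'$ with $0\le j'<2^{n-L}$ and $\phi(j)=r$. We have $j\ne N$, because $\phi(N)=0<r$. So $\wt(j)=\wt(K)+\wt(j')$, while $\wt(ej)\le\wt(eK)+\wt(ej')$. Therefore
$$r=\phi(j)\le\phi(K)+\phi(j')\le\phi(K)+r.\qedhere$$
\end{proof}

\begin{theorem}\label{thm2}
Let $n\ge2$ and $\gcd(d,2^n-1)=1$. The cross correlation $C_d$ takes exactly three values, one of which is $-1$, if and only if $n$ is odd and
$$d(2^l+1)\equiv2^i\pmod{2^n-1}$$
for some $i$ and some $l$ with $\gcd(l,n)=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1}, it suffices to show that $w\ge3$ is impossible when $S$ takes three values including $0$. Suppose that $w\ge3$. Proposition \ref{pro7} gives $n>7r$. So $w\ge6$ by Proposition \ref{pro4}(1), and hence $r\ge4$. Put $L=2r+2$. Propositions \ref{pro7} and \ref{pro8} now give
$$n\ge7r+7\qquad\text{and}\qquad\phi(K)\ge0\quad(0\le K<2^L).$$

By Proposition \ref{pro5}, $e$ has a gap of length at least $L+1$. So some cyclic shift of $e$ is an integer $B<2^{n-L}$, and replacing $e$ by $B$ does not change $\phi$. By Proposition \ref{pro4}(2), $B$ has two ones at distance at most $r+1<L$.

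Choose $j_1,j_2$ as in Proposition \ref{pro6}. Since $B(j_1+j_2)<N$, the number of carries in $Bj_1+Bj_2$ equals $\wt(Bj_1)+\wt(Bj_2)-\wt(B(j_1+j_2))$. The supports of $j_1$ and $j_2$ are disjoint, so $j_1+j_2<2^L$ and
$$2r\ge\phi(j_1)+\phi(j_2)\ge\phi(j_1+j_2)+L-1\ge2r+1.$$
This contradiction completes the proof.
\end{proof}

\begin{remark}
By Theorem \ref{thm2}, the conjecture of \cite{HKN} is equivalent to the statement that a three-valued $C_d$ always takes the value $-1$. This is the analogue for different periods of Katz's theorem \cite{Katz}. By Theorem \ref{thm1}(2), it can fail for at most polynomially many $d$.
\end{remark}

\section{Conclusion}

We have proved converse results for the cross correlation between $m$-sequences of periods $2^{2n}-1$ and $2^n-1$. Every decimation with at most four values satisfies a sparse congruence. This leaves at most $2^{n/p+O(n^{9/10})}$ candidates, and only polynomially many when $-1-2^n$ is a value. The three-valued cross correlations taking the value $-1$ are completely classified, for every $n$. We have not excluded the remaining four-valued candidates, nor a three-valued cross correlation that avoids $-1$.

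\end{document}
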